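\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\DC}{\mathrm{DC}}

\begin{document}

\title[Exponential dynamical localization]{Exponential Dynamical Localization: A Two-Point Criterion and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ge, You and Zhou on exponential dynamical localization in expectation (EDL) for quasi-periodic long-range operators on $\ell^2(\Z^d)$, with the same hypotheses and the same decay rate. It rests on one inequality for generalized eigenfunctions, valid at every phase. The same inequality yields the exact rate for the almost Mathieu operator.
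\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{And} discovered that disorder can stop a quantum particle from spreading. There are several ways to make this precise for an ergodic family $(H_\omega)_{\omega\in\Omega}$ of self-adjoint operators on $\ell^2(\Z^d)$. Anderson localization (AL) asks for a basis of exponentially decaying eigenfunctions. Physical applications, such as the decay of two-point functions \cite{AG}, need more. The family has \emph{exponential dynamical localization in expectation} (EDL) if
\[
\int_\Omega\sup_{t\in\R}|\la\delta_n,e^{-itH_\omega}\delta_m\ra|\,d\mu(\omega)\le Ce^{-c|n-m|}
\]
for some $C,c>0$. The integral depends only on $n-m$, so EDL means positivity of the \emph{exponential decay rate in expectation}
\[
\gamma(H)=\liminf_{|n|\to\infty}\Big(-\frac1{|n|}\ln\int_\Omega\sup_{t\in\R}|\la\delta_n,e^{-itH_\omega}\delta_0\ra|\,d\mu(\omega)\Big).
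\]
Throughout, $|n|=|n_1|+\dots+|n_d|$ and $\T=\R/\Z$.

We consider the quasi-periodic long-range operators
\begin{equation}\label{L}
(L_{V,\lambda,\alpha,\theta}u)(n)=\sum_{k\in\Z^d}V_k\,u(n-k)+2\lambda\cos2\pi(\theta+\la n,\alpha\ra)\,u(n),
\end{equation}
where the phase $\theta\in\T$ is distributed by Lebesgue measure. The $V_k$ are the Fourier coefficients of a function $V\in C_h^\omega(\T^d,\R)$, that is, a real function with a bounded holomorphic extension to $\{\max_j|\Im x_j|<h\}$. The frequency is Diophantine, written $\alpha\in\DC_d$: for some $\kappa,\tau>0$,
\begin{equation}\label{dio}
\|\la k,\alpha\ra\|_{\R/\Z}>\kappa|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}

\subsection{EDL for long-range operators}
For large $\lambda$, localization for \eqref{L} goes back to Bourgain and Jitomirskaya \cite{BJ1} when $d=1$. For general $d$, Jitomirskaya and Kachkovskiy \cite{JKa} obtained pure point spectrum at almost every phase. Ge, You and Zhou then proved the following theorem, which is the main subject of this paper.

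\begin{Theorem}[{\cite[Theorem 1.1]{GYZ}}]\label{long}
Let $\alpha\in\DC_d$, $h>0$, $V\in C_h^\omega(\T^d,\R)$ and $\e>0$. For all $\lambda$ above some $\lambda_0(\alpha,V,d,\e)$, the family $L_{V,\lambda,\alpha,\theta}$ has EDL, and $\gamma(L)\ge2\pi(h-\e)$.
\end{Theorem}

Later work gave arithmetic descriptions of the localized phases, by reducibility \cite{GY,GYZ2} and by multi-scale analysis \cite{CSZ}. Wang, You and Zhou \cite{WYZ} found a short proof of AL for trigonometric potentials. Cai, Lv, Shan and Wang \cite{CLSW} adapted the scheme of \cite{GYZ} to power-law hopping. We know of no earlier proof of Theorem \ref{long} other than the one in \cite{GYZ}.

\begin{Remark}
For $d=1$, \cite[Corollary 7.1]{GYZ} also gives EDL, with an unspecified rate, above a threshold independent of $\alpha$. That supplement uses Avila's almost reducibility theorem and is not reproved here.
\end{Remark}

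\subsection{EDL for Schr\"odinger operators on $\ell^2(\Z^d)$}
The hopping term is the lattice Laplacian when $V(x)=\sum_j2\cos2\pi x_j$. Our estimates are uniform in wide strips, so the same proof covers the next result.

\begin{Theorem}[{\cite[Theorem 1.2]{GYZ}}]\label{high}
Let $\alpha\in\DC_d$, $V(x)=\sum_{j=1}^d2\cos2\pi x_j$ and $\e>0$. For all $\lambda$ above some $\lambda_0(\alpha,d,\e)$, the family $L_{V,\lambda,\alpha,\theta}$ has EDL, and $\gamma(L)\ge(1-\e)\ln\lambda$.
\end{Theorem}

\subsection{EDL for the almost Mathieu operator}
For $d=1$ the last operator is the almost Mathieu operator $H_{\lambda,\alpha,\theta}$. When $|\lambda|>1$, AL is due to Jitomirskaya \cite{J}, and EDL to Jitomirskaya and Kr\"uger \cite{JKr}. Jitomirskaya, Kr\"uger and Liu \cite{JKL} derived the exact rate from the eigenfunction estimates of \cite{JL}. A second proof, through global almost reducibility, is in \cite{GYZ}. Our proof needs neither input.

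\begin{Theorem}[\cite{JKL}, {\cite[Theorem 1.3]{GYZ}}]\label{amo}
For $\alpha\in\DC_1$ and $|\lambda|>1$, the family $H_{\lambda,\alpha,\theta}$ has EDL, and $\gamma(H)=\ln|\lambda|$.
\end{Theorem}

\subsection{A two-point criterion}
Write $L_\theta$ for the operator \eqref{L}. We measure phase resonances by
\[
\eta_N(\theta)=\min_{|k|\le N}\|2\theta+\la k,\alpha\ra\|_{\R/\Z}.
\]

\begin{Definition}
A \emph{generalized eigenfunction} of $L_\theta$ is a solution of $L_\theta u=Eu$, with $E$ in the spectrum of $L_\theta$, such that $|u(p)|\le(1+|p|)^d$ for all $p\in\Z^d$. The family satisfies the \emph{two-point bound with rate $\gamma>0$} if, for some constant $C$,
\begin{equation}\label{TP}
\eta_{C|n|}(\theta)\,|u(0)u(n)|\le Ce^{-\gamma|n|}
\end{equation}
for all $\theta$, all $n$, and all generalized eigenfunctions $u$ of $L_\theta$.
\end{Definition}

\begin{Theorem}\label{criterion}
The two-point bound with rate $\gamma$ implies EDL, with $\gamma(L)\ge\gamma$.
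\end{Theorem}

It suffices to check \eqref{TP} for large $|n|$, since $C$ can be increased. What makes the criterion work is that $\eta$ appears to the first power, so that averaging over $\theta$ costs only a polynomial in $|n|$.

\subsection{Plan of the proof}
Following \cite{AYZ,JKa}, the proof in \cite{GYZ} \emph{constructs} eigenfunctions. It selects the energy with a given rotation number, and reduces the dual cocycle to a constant by two successive KAM schemes while tracking the resonances and the degrees of the conjugacies. It then shows that the resulting eigenfunctions are complete and measurable, and sums over Diophantine classes of phases.

We instead \emph{estimate} the generalized eigenfunctions that the spectral theorem already provides. To bound $u(0)u(n)$, it is enough to conjugate the cocycle, in finitely many steps, to one with a single non-constant mode $\pm\ell$ of size at most $K\approx|n|$ (Section \ref{sec:kam}). The eigenvalue equation then splits into $2\times2$ blocks, and two algebraic identities give \eqref{TP} (Section \ref{sec:two}). This works at every energy and every phase. Hence it needs no rotation number, no degree, no reducibility theorem, and no completeness or selection argument. The conjugacies may also be complex, which shortens the KAM step enough for us to prove it in full.

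Theorems \ref{long} and \ref{high} use only Sections \ref{sec:pre}--\ref{sec:kam} and a few lines of Section \ref{sec:main}. They rely on nothing beyond the spectral theorem and the contraction principle. Section \ref{sec:amo} is needed only for Theorem \ref{amo}. The appendix gives a short proof of the criterion of \cite{GYZ}, which we do not use.

Several ideas are borrowed. Removing all non-resonant modes by one fixed point argument is due to Hou and You \cite{HY}; see \cite{CCYZ,LYZZ} for cocycles. Rotating a resonance away is due to Moser and P\"oschel \cite{MP} and Eliasson \cite{E}. The role of the exponentially small off-diagonal entry was found in \cite{GYZ} and developed in \cite{GYZ2}. Duality at a finite scale was used in the opposite direction by Avila and Jitomirskaya \cite{AJ}. Bounds on products of eigenfunction values are a known route to dynamical localization \cite{G,GK}. Integrating a resonance-dependent bound over the phase is the method of \cite{JKL}.

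\section{Preliminaries}\label{sec:pre}

We fix $\alpha$ satisfying \eqref{dio} and put $\ex(t)=e^{2\pi it}$. Recall that $|\ex(t)-1|\ge4\|t\|_{\R/\Z}$.

\subsection{Norms}
Vectors in $\C^2$ carry the maximum norm. Complex $2\times2$ matrices carry the induced norm $|A|=\max_i\sum_j|a_{ij}|$, which does not increase when entries are replaced by zero. For a scalar or matrix function $F(x)=\sum_kF_k\ex(\la k,x\ra)$ on $\T^d$ and $r\ge0$, let
\[
\|F\|_r=\sum_{k\in\Z^d}|F_k|e^{r|k|}.
\]
This is a Banach algebra norm. For $\gamma>0$ and $K\ge0$ we have the tail estimate
\begin{equation}\label{tail}
\sum_{|k|\ge K}|F_k|(1+|p-k|)^d\le C(\gamma,d)\,(1+|p|)^d(1+K)^de^{-\gamma K}\|F\|_\gamma .
\end{equation}
Functions with $\|F\|_\gamma<\infty$ act on polynomially bounded sequences by $(F*U)(p)=\sum_kF_kU(p-k)$, and $(FG)*U=F*(G*U)$.

\subsection{Cocycles and normal forms}
Write $B^+(x)=B(x+\alpha)$, so that $\|B^+\|_r=\|B\|_r$. The conjugate of a matrix function $S$ by an invertible matrix function $B$ is $S^B=B^+SB^{-1}$. Thus $(S^{B_1})^{B_2}=S^{B_2B_1}$.

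\begin{Definition}
A matrix function is in \emph{normal form at scale $K$} if it equals $M+R$, where $R_k=0$ for $|k|\le K$ and, for some $|\ell|\le K$ and constants $m_{ij}$,
\[
M(x)=\begin{pmatrix}m_{11}&m_{12}\,\ex(\la\ell,x\ra)\\ m_{21}\,\ex(-\la\ell,x\ra)&m_{22}\end{pmatrix}.
\]
We call $\ell$ the \emph{mode}; it may be zero.
\end{Definition}

The determinant of $M$ is constant, and $D(x)=\operatorname{diag}(1,\ex(\la\ell,x\ra))$ conjugates $M$ to a constant:
\begin{equation}\label{rot}
M^D=\begin{pmatrix}m_{11}&m_{12}\\ \ex(\la\ell,\alpha\ra)m_{21}&\ex(\la\ell,\alpha\ra)m_{22}\end{pmatrix}.
\end{equation}

\subsection{Aubry duality}
Let $u$ be a generalized eigenfunction, and write its equation as $L_\theta u=\lambda Eu$. Put
\begin{equation}\label{S}
Z(p)=\ex(\theta+\la p,\alpha\ra),\qquad
U=\begin{pmatrix}u\\ Z^{-1}u\end{pmatrix},\qquad
S=\begin{pmatrix}E-\lambda^{-1}V&-1\\1&0\end{pmatrix}.
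\end{equation}
The equation then reads $ZU=S*U$. Since $Z(p)=\ex(\la k,\alpha\ra)Z(p-k)$, we have $Z\cdot(B*U)=B^+*(ZU)$. Hence, whenever $\|B^{\pm1}\|_\gamma<\infty$,
\begin{equation}\label{dual}
W=B*U\qquad\text{satisfies}\qquad ZW=S^B*W.
\end{equation}

\section{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
We first recall the generalized eigenfunction expansion \cite{Ber}. Fix $\theta$, and define the measures
\[
\sigma_{pq}(I)=\la\delta_p,1_I(L_\theta)\delta_q\ra,\qquad \sigma=\sum_{p\in\Z^d}(1+|p|)^{-2d}\sigma_{pp}.
\]
The total mass of $\sigma$ is a finite constant $c_d$. Let $f_{pq}=d\sigma_{pq}/d\sigma$. For $\sigma$-almost every $E$, the matrix $(f_{pq}(E))$ is positive semidefinite and $f_{pp}\le(1+|p|)^{2d}$. Hence
\[
|f_{p0}|\le(1+|p|)^d\sqrt{f_{00}}.
\]
Also $\sum_qL_\theta(p,q)f_{q0}(E)=Ef_{p0}(E)$ almost everywhere, because the two sides have the same integral over every Borel set. So $u_E(p)=f_{p0}(E)/\sqrt{f_{00}(E)}$, taken to be zero if $f_{00}(E)=0$, is a generalized eigenfunction, and $f_{n0}(E)=u_E(0)u_E(n)$.

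By \eqref{TP}, with $b=c_dCe^{-\gamma|n|}$,
\[
\sup_t|\la\delta_n,e^{-itL_\theta}\delta_0\ra|\le\int|u_E(0)u_E(n)|\,d\sigma(E)\le\frac{b}{\eta_{C|n|}(\theta)}.
\]
The left side is also at most $1$. Its integral over $\theta$ is therefore at most
\[
\sum_{|k|\le C|n|}\int_\T\min\Big\{1,\frac{b}{\|2\theta+\la k,\alpha\ra\|_{\R/\Z}}\Big\}\,d\theta
\le(2C|n|+1)^d\cdot2b\,(1+|\ln b|),
\]
which is $O\big((1+|n|)^{d+1}e^{-\gamma|n|}\big)$.
\end{proof}

\section{The two-point bound via normal forms}\label{sec:two}

In this section we show that a normal form at scale $K$ controls $u(0)u(n)$ for $|n|\le K$.

\begin{Proposition}\label{two}
Let $u$ and $S$ be as in \eqref{S}, and let $\gamma>0$ and $K\ge1$. Suppose that $S^B$ is in normal form at scale $K$, with
\begin{equation}\label{bounds}
\|S^B\|_\gamma\le6,\qquad\|B^{\pm1}\|_\gamma\le e^{C_0\sqrt K}.
\end{equation}
Then, with $C=C(C_0,\gamma,\kappa,\tau,d)$,
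\[
\eta_{8K}(\theta)\,|u(0)u(n)|\le e^{C\sqrt K}e^{-\gamma|n|}\qquad\text{for }|n|\le K.
\]
\end{Proposition}

\begin{proof}
Put $\eta=\eta_{8K}(\theta)$. Write $X\lesssim Y$ if $X\le e^{C\sqrt K}Y$ for a constant $C$ as in the statement. This notation absorbs powers of $K$.

Let $S^B=M+R$ have mode $\ell$, and let $A=(a_{ij})=M^D$ be the constant matrix \eqref{rot}. By \eqref{bounds},
\begin{equation}\label{entries}
|a_{11}|,|a_{22}|\le6,\qquad|a_{12}|,|a_{21}|\le6e^{-\gamma|\ell|},\qquad\|R\|_0\le6e^{-\gamma K}.
\end{equation}
Let $W=B*U$, so that $|W(p)|\lesssim(1+|p|)^d$. Group its components into the blocks
\[
w(p)=\begin{pmatrix}W_1(p)\\ W_2(p-\ell)\end{pmatrix}.
\]
Take the first row of \eqref{dual} at $p$ and the second row at $p-\ell$, and bound $R*W$ by \eqref{tail}. This gives
\begin{equation}\label{block}
|w(p)|\lesssim1,\qquad|(A-Z(p))\,w(p)|\lesssim e^{-\gamma K}\qquad(|p|\le3K).
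\end{equation}
In the first three steps, $|p|,|q|\le3K$, $z=Z(p)$ and $z'=Z(q)$.

\smallskip\noindent\emph{Step 1: the determinant.} We claim that
\begin{equation}\label{det}
\eta\lesssim|zz'-\det A|+e^{-\gamma K}.
\end{equation}
Let $g=\det B$. Then $\|g^{\pm1}\|_\gamma\lesssim1$, and in particular $1\lesssim\|g\|_0$. Since $\det S=1$, we have $g^+=g\det(M+R)$, and so
\[
\sum_k|\ex(\la k,\alpha\ra)-\det M|\,|g_k|=\|g^+-g\det M\|_0\lesssim e^{-\gamma K}.
\]
Now $zz'=\ex(2\theta+\la p+q,\alpha\ra)$ and $\det A=\ex(\la\ell,\alpha\ra)\det M$. Hence, for $|k|\le K$,
\[
\eta\le|zz'-\ex(\la\ell+k,\alpha\ra)|\le|zz'-\det A|+|\det M-\ex(\la k,\alpha\ra)|.
\]
Multiply by $|g_k|$ and sum over $|k|\le K$. As $\sum_{|k|>K}|g_k|\lesssim e^{-\gamma K}$, we obtain \eqref{det}.

\smallskip\noindent\emph{Step 2: two different blocks.} Let $p\ne q$, and let $\chi$ be the characteristic polynomial of $A$. Multiplying \eqref{block} by the adjugate of $A-z$ gives $|\chi(z)||w(p)|\lesssim e^{-\gamma K}$, and likewise at $q$. We have the identity
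\[
(z-z')(zz'-\det A)=z'\chi(z)-z\chi(z'),
\]
and $|z-z'|\ge\kappa(6K)^{-\tau}$ by \eqref{dio}. Multiply the identity by $|w(p)||w(q)|$ and use \eqref{det}:
\begin{equation}\label{different}
\eta\,|w(p)||w(q)|\lesssim e^{-\gamma K}.
\end{equation}

\smallskip\noindent\emph{Step 3: one block.} By \eqref{entries} and \eqref{block}, $|a_{ii}-z||w_i(p)|\lesssim e^{-\gamma|\ell|}$ for $i=1,2$. We have the identity
\[
\det A-z^2=(a_{11}-z)a_{22}+z(a_{22}-z)-a_{12}a_{21}.
\]
Multiply it by $w_1(p)w_2(p)$ and use \eqref{det} with $q=p$:
\begin{equation}\label{same}
\eta\,|w_1(p)w_2(p)|\lesssim e^{-\gamma|\ell|}.
\end{equation}

\smallskip\noindent\emph{Step 4: back to $u$.} For $|p|,|q|\le2K$ we now have
\begin{equation}\label{WW}
\eta\,|W(p)||W(q)|\lesssim e^{-\gamma\min\{|p-q|,K\}}.
\end{equation}
This is trivial for $p=q$. Otherwise, consider components $W_i(p)$ and $W_j(q)$. If they lie in different blocks, use \eqref{different}. If they lie in the same block, then $i\ne j$ and $|p-q|=|\ell|$, so \eqref{same} applies.

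Finally $U=\Phi*W$ with $\Phi=B^{-1}$, so
\[
\eta\,|u(0)u(n)|\le\sum_{j,k\in\Z^d}|\Phi_j||\Phi_k|\;\eta\,|W(-j)||W(n-k)|.
\]
By \eqref{tail}, the terms with $|j|>K$ or $|k|>K$ contribute $\lesssim e^{-\gamma K}$. In the other terms, \eqref{WW} gives $\eta|W(-j)||W(n-k)|\lesssim e^{-\gamma(|n|-|j|-|k|)}$. They therefore contribute $\lesssim\|\Phi\|_\gamma^2e^{-\gamma|n|}\lesssim e^{-\gamma|n|}$.
\end{proof}

\section{Quantitative almost reducibility}\label{sec:kam}

We now produce the normal forms required by Proposition \ref{two}. Put $\nu=6\tau+1$.

\subsection{One step}

\begin{Lemma}\label{step}
Let $r\ge0$, and let $K$ be large in terms of $\kappa,\tau$. Let $A$ be a constant matrix with $|A|\le5$ and $|\det A|\ge\frac12$, and let $\|F\|_r\le K^{-\nu}$. Then there is $B$, with $\|B^{\pm1}\|_r\le K^{\tau+1}$, such that
\[
(A+F)^B=A'+G,\qquad|A'|\le|A|,\qquad\|G\|_r\le1/K,
\]
and $A'+G$ is in normal form at scale $K$. The matrix $A'$ is constant, and it is diagonal if the mode $\ell$ is not zero.
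\end{Lemma}

\begin{proof}
Here $c,C>0$ depend only on $\kappa,\tau$. The eigenvalues $\mu_1,\mu_2$ of $A$ have moduli in $[\frac1{10},5]$. Choose $\ell$ to minimize $|\mu_1-\ex(\la\ell,\alpha\ra)\mu_2|$ over $|\ell|\le K$. By \eqref{dio}, for each $j$ the points $\ex(\la k,\alpha\ra)\mu_j$ with $|k|\le K$ are $2cK^{-\tau}$-separated. Hence
\begin{equation}\label{divisor}
|\mu_i-\ex(\la k,\alpha\ra)\mu_j|\ge cK^{-\tau}\qquad(|k|\le K),
\end{equation}
except possibly for the four triples
\[
(i,j,k)=(1,1,0),\quad(2,2,0),\quad(1,2,\ell),\quad(2,1,-\ell).
\]
If $\ell=0$, let $P=I$. If $\ell\ne0$, then \eqref{divisor} gives $|\mu_1-\mu_2|\ge cK^{-\tau}$. In that case, unitary triangularization followed by a shear gives a constant $P$ with $|P^{\pm1}|\le CK^\tau$ and $PAP^{-1}=\operatorname{diag}(\mu_1,\mu_2)$. In both cases put $A'=PAP^{-1}$ and $F'=PFP^{-1}$. Then $|A'|\le|A|$ and $\|F'\|_r\le\epsilon:=CK^{2\tau-\nu}$.

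Let $\Pi$ be the projection that keeps all Fourier coefficients $X_k$ with $|k|>K$, together with the entries $(X_k)_{ij}$ for the four triples. Both $\Pi$ and $1-\Pi$ have norm at most $1$. The operator
\[
\mathcal LY=A'Y-Y^+A'
\]
preserves $\ker\Pi$, and its inverse there has norm at most $\Lambda:=CK^{4\tau}$. Indeed, if $\ell\neq0$, it multiplies each entry by a divisor from \eqref{divisor}. If $\ell=0$, it acts on each $Y_k$ with $0<|k|\le K$ as a bounded $4\times4$ matrix whose eigenvalues are these divisors, and Cramer's rule applies.

Given $X$, put $G=\Pi X$ and $Y=\mathcal L^{-1}(X-\Pi X)$, and consider the map
\[
X\longmapsto F'+Y^+F'-GY.
\]
On the ball $\|X\|_r\le2\epsilon$, its values have norm at most $\epsilon+6\Lambda\epsilon^2$, and its Lipschitz constant is at most $5\Lambda\epsilon$. Since $\Lambda\epsilon\le C/K$, it has a fixed point in this ball. At the fixed point $\mathcal LY+G=F'+Y^+F'-GY$, which rearranges to
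\[
(I+Y^+)(A'+F')=(A'+G)(I+Y).
\]
Here $\|Y\|_r\le2\Lambda\epsilon\le\frac12$ and $\|G\|_r\le2\epsilon\le1/K$. Also $A'+G$ lies in the range of $\Pi$, so it is in normal form. Take $B=(I+Y)P$.
\end{proof}

\subsection{Iteration}

\begin{Proposition}\label{normal}
For each $\gamma_0>0$ there is $K_*=K_*(\kappa,\tau,\gamma_0)$ with the following property. Let $\gamma\ge\gamma_0$ and $K_0\ge K_*$. Let $S=A+F$, where $A$ is constant and
\[
\det S=1,\qquad|A|\le4,\qquad\|F\|_{\gamma(1+K_0^{-1/4})}\le K_0^{-\nu}.
\]
Then for each $K=16^jK_0$, $j\ge0$, some conjugate $S^B$ is in normal form at scale $K$ and satisfies \eqref{bounds} with $C_0=C_0(\tau,\gamma)$.
\end{Proposition}

\begin{proof}
Put $K_j=16^jK_0$ and $r_j=\gamma(1+K_j^{-1/4})\in[\gamma,2\gamma]$. We show by induction that $S$ is conjugate to some $A_j+F_j$, with $A_j$ constant and
\begin{equation}\label{ind}
|A_j|\le4+\sum_{i<j}\frac2{K_i}\le5,\qquad\|F_j\|_{r_j}\le K_j^{-\nu}.
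\end{equation}
This holds for $j=0$. Assume it for $j$, and write $K=K_j$. We have $\det(A_j+F_j)=g^+/g$, where $g$ is the determinant of the conjugacy. At a minimum point of $|g|$ this quotient has modulus at least $1$, so $|\det A_j|\ge\frac12$. Lemma \ref{step}, with $r=r_j$, now conjugates $S$ to a normal form
\begin{equation}\label{nf}
A'+G=M+R
\end{equation}
at scale $K$, with some mode $\ell$. Note that $r_j-r_{j+1}=\frac12\gamma K^{-1/4}$.

\smallskip\noindent\textbf{Case 1: $|\ell|>\sqrt K$.} Let $A_{j+1}=A'+G_0$ and $F_{j+1}=G-G_0$, where $G_0$ is the mean of $G$. The Fourier coefficients of $F_{j+1}$ vanish for $|k|\le\sqrt K$, so
\[
\|F_{j+1}\|_{r_{j+1}}\le\exp\big(-\tfrac12\gamma K^{1/4}\big).
\]

\smallskip\noindent\textbf{Case 2: $|\ell|\le\sqrt K$.} Conjugate by $D$, and let $A_{j+1}=M^D$ and $F_{j+1}=R^D$. Since $\|D^{\pm1}\|_{2\gamma}\le2e^{2\gamma\sqrt K}$,
\[
\|F_{j+1}\|_{r_{j+1}}\le4\exp\big(4\gamma\sqrt K-\tfrac12\gamma K^{3/4}\big).
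\]

If $K_*$ is large, both bounds are below $(16K)^{-\nu}$ for every $\gamma\ge\gamma_0$. In both cases the moduli of the entries of $A_{j+1}$ and $A'$ differ by at most $1/K$, so $|A_{j+1}|\le|A_j|+2/K$. This proves \eqref{ind}.

The normal form \eqref{nf} has $\|A'+G\|_\gamma\le6$. The conjugacy $B$ from $S$ to it is the product of those used so far. Hence
\[
\|B^{\pm1}\|_\gamma\le\prod_{i\le j}2K_i^{\tau+1}e^{2\gamma\sqrt{K_i}}\le e^{C_0\sqrt{K_j}}.\qedhere
\]
\end{proof}

\section{The two-point bound for the almost Mathieu operator}\label{sec:amo}

In this section $d=1$, $\lambda>1$, and $u$ is a generalized eigenfunction of $H=H_{\lambda,\alpha,\theta}$ with energy $E$. We use Jitomirskaya's interpolation method \cite{J}. The reflection symmetry between maxima that appears below was discovered in \cite{JL}. All terms $o(\cdot)$ are uniform in $\theta$, $E$ and $u$. We need two standard facts.

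\smallskip\noindent
(a) \emph{Transfer matrices over $N$ sites have norm at most $\lambda^Ne^{o(N)}$.} Indeed, the Lyapunov exponent equals $\ln\lambda$ at every energy in the spectrum \cite{BJ2}. For a continuous cocycle over a uniquely ergodic map, the Lyapunov exponent bounds the growth rate uniformly in the phase \cite{F}. Uniformity in $E$ follows from submultiplicativity and compactness of the spectrum.

\smallskip\noindent
(b) \emph{The product of the numbers $|2\sin\pi(t+j\alpha)|$, $0\le j<N$, with the smallest omitted, is at least $e^{-o(N)}$, uniformly in $t$.} Indeed, by \eqref{dio} at most one factor is below $\kappa N^{-\tau}$. The function $f(t)=\ln\max\{|2\sin\pi t|,\kappa N^{-\tau}\}$ is at most $\ln2$, has nonnegative mean, and has variation $O(\ln N)$. The points $t+j\alpha$ have discrepancy $O(N^{-c})$ for some $c>0$, so Koksma's inequality gives $\sum_jf(t+j\alpha)\ge-o(N)$; see \cite[Chapter 2, Sections 3 and 5]{KN}.

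\begin{Lemma}\label{lagrange}
Let $x,y,m$ and $s\ge1$ be integers with $x+s\le m\le y-s$, and put $N=y-x+2s$. There are $z\in\{x,y\}$ and integers $p,k$, with $|p-z|\ge s$ and $|k-2m|\le N$, such that
\[
\|2\theta+k\alpha\|_{\R/\Z}\,|u(z)|\le e^{o(N)}\lambda^{-|p-z|}|u(p)|.
\]
\end{Lemma}

\begin{proof}
Choose $k$ to minimize $\delta=\|2\theta+k\alpha\|_{\R/\Z}$ over $|k-2m|\le N$. We may assume $\delta>0$. Let $P(a,b)$ be the determinant of $E-H$ restricted to the sites strictly between $a$ and $b$, with $P(a,a+1)=1$. It is an entry of a transfer matrix, and Cramer's rule gives
\begin{equation}\label{poisson}
P(a,b)u(z)=P(z,b)u(a)+P(a,z)u(b)\qquad(a<z<b).
\end{equation}
Since the cosine is even, $P(a,a+N)=Q(t_a)$, where $t_a=2\cos2\pi(\theta+(a+\frac N2)\alpha)$ and $Q$ is a polynomial of degree $N-1$ with leading coefficient $(-\lambda)^{N-1}$. Let $a,a'$ run over the $N$ integers in $(m-N,m]$. We have
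\[
|t_a-t_{a'}|=|2\sin\pi(a-a')\alpha|\;|2\sin\pi(2\theta+(a+a'+N)\alpha)|,
\]
so (b) gives $\prod_{a'\ne a}|t_a-t_{a'}|\ge\delta e^{-o(N)}$. By Lagrange interpolation,
\[
(-\lambda)^{N-1}=\sum_a\frac{Q(t_a)}{\prod_{a'\ne a}(t_a-t_{a'})}.
\]
Hence $|P(a,b)|\ge\delta\lambda^Ne^{-o(N)}$ for some $a\le m<b=a+N$. Take $z=x$ if $a\le x-s$, and $z=y$ otherwise. In both cases $a+s\le z\le b-s$. Now \eqref{poisson} and (a) give the claim with $p=a$ or $p=b$.
\end{proof}

\begin{Proposition}\label{twoamo}
The family $H_{\lambda,\alpha,\theta}$ satisfies the two-point bound with every positive rate below $\ln\lambda$.
\end{Proposition}

\begin{proof}
Fix $0<\gamma<\ln\lambda$ and $0<\e<1$. Let $|n|$ be large, and put $s=\lceil\e|n|\rceil$ and $\eta=\eta_{12|n|}(\theta)$. It suffices to prove
\[
\eta\,|u(0)u(n)|\le e^{8\gamma s+o(|n|)}e^{-\gamma|n|}.
\]
We may assume $|u(0)u(n)|\ge e^{-\gamma|n|}$.

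For $p\in\Z$, let $p^*$ be a maximum point of $q\mapsto e^{-\gamma|p-q|}|u(q)|$, and call such points \emph{peaks}. Then $u(p^*)\ne0$, and for all $q$,
\begin{equation}\label{peak}
|u(p)|\le e^{-\gamma|p-p^*|}|u(p^*)|,\qquad|u(q)|\le e^{\gamma|q-p^*|}|u(p^*)|.
\end{equation}
The first inequality gives
\[
e^{-\gamma|n|}\le|u(0)u(n)|\le e^{-\gamma(|0^*|+|n-n^*|)}|u(0^*)u(n^*)|.
\]
As $|u(q)|\le1+|q|$, this forces $|0^*|+|n-n^*|\le2|n|$. Let $x\le y$ be the two points $0^*,n^*$. Then $|x|$, $|y|$ and $y-x$ are at most $3|n|$. Since $|0^*|+|n-n^*|\ge|n|-(y-x)$, it remains to show that
\begin{equation}\label{goal}
\eta\,|u(x)u(y)|\le e^{8\gamma s+o(|n|)}e^{-\gamma(y-x)}.
\end{equation}
This is trivial if $y-x<2s$, so assume $y-x\ge2s$.

\smallskip\noindent\emph{Step 1: every peak in $[-6|n|,6|n|]$ is within $8s$ of $x$ or $y$.} Let $x',y'$ be peaks in this interval with $y'-x'\ge2s$. By \eqref{peak}, any application of Lemma \ref{lagrange} to $x',y',s$ yields an integer $k$ with
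\[
|k|\le26|n|,\qquad\|2\theta+k\alpha\|_{\R/\Z}\le e^{o(|n|)}(e^\gamma/\lambda)^s.
\]
By \eqref{dio}, only one integer $k_*$ has these properties. The choice $m=x'+s$ shows $k_*\le x'+y'+4s$, and the choice $m=y'-s$ shows $k_*\ge x'+y'-4s$. In particular $|x+y-k_*|\le4s$. Any peak $q$ in the interval with $|q-x|\ge2s$ likewise has $|x+q-k_*|\le4s$, and so $|q-y|\le8s$.

\smallskip\noindent\emph{Step 2: one of $u(x),u(y)$ is small.} Apply Lemma \ref{lagrange} to $x,y$, with $s'=\lfloor(y-x)/2\rfloor$ in place of $s$ and $m=x+s'$. It gives $z,p,k$ with $|k|\le12|n|$. Put $t=|z-p|+|p-p^*|$. By \eqref{peak},
\begin{equation}\label{last}
\eta\,|u(z)|\le e^{o(|n|)}e^{-\gamma t}|u(p^*)|\le e^{o(|n|)}e^{-\gamma t}(1+3|n|+t).
\end{equation}
We claim that $t\ge y-x-8s-1$. If $|p^*|>6|n|$, then $t>3|n|\ge y-x$. If $p^*$ is within $8s$ of $z$, then $t\ge2|p-z|-8s\ge2s'-8s$. Otherwise, by Step 1, $p^*$ is within $8s$ of the other point of $\{x,y\}$, and $t\ge|z-p^*|\ge y-x-8s$. The claim follows. The right side of \eqref{last} decreases in $t\ge0$, and the other factor in \eqref{goal} is at most $1+3|n|$. This proves \eqref{goal}.
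\end{proof}

\section{Proofs of the main results}\label{sec:main}

Theorems \ref{long} and \ref{high} are special cases of the following statement.

\begin{Theorem}\label{general}
Let $\gamma\ge\gamma_0>0$, $K_0\ge K_*(\kappa,\tau,\gamma_0)$ and $r=\gamma(1+K_0^{-1/4})$. If $\lambda>K_0^\nu\|V\|_r$, then $L_{V,\lambda,\alpha,\theta}$ has EDL, and $\gamma(L)\ge\gamma$.
\end{Theorem}

\begin{proof}
Let $u$ be a generalized eigenfunction with energy $\lambda E$. Then $|E|\le2+\|V\|_0/\lambda\le3$. So the cocycle $S$ in \eqref{S} satisfies the hypotheses of Proposition \ref{normal}, with $A=\left(\begin{smallmatrix}E&-1\\1&0\end{smallmatrix}\right)$. For $|n|\ge K_0$, choose $K=16^jK_0$ with $|n|\le K<16|n|$. Proposition \ref{two} gives
\[
\eta_{128|n|}(\theta)\,|u(0)u(n)|\le e^{4C\sqrt{|n|}}e^{-\gamma|n|},
\]
where $C$ does not depend on $\theta$, $E$ or $u$. Thus the two-point bound holds with every positive rate below $\gamma$, and Theorem \ref{criterion} applies.
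\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
We may assume $\e<h$. Take $\gamma=\gamma_0=2\pi(h-\e)$, and $K_0\ge K_*$ so large that $r<2\pi h$. Since $V_k=O(e^{-2\pi h|k|})$, the number $\lambda_0=K_0^\nu\|V\|_r$ is finite. Apply Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
We may assume $\e<1$. Take $\gamma_0=1$, $K_0=\max\{K_*,\e^{-4}\}$ and $\gamma=(1-\e)\ln\lambda$. Then $\|V\|_r=2de^r\le2d\lambda^{1-\e^2}$, so Theorem \ref{general} applies for all large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amo}]
Shifting $\theta$ by $\frac12$ if necessary, we may assume $\lambda>1$. Proposition \ref{twoamo} and Theorem \ref{criterion} give EDL and $\gamma(H)\ge\ln\lambda$.

Suppose that $\gamma(H)>\gamma>\ln\lambda$. Then $\sum_ne^{\gamma|n|}\sup_t|\la\delta_n,e^{-itH}\delta_0\ra|$ is integrable, hence finite for some $\theta$. For this $\theta$ the orbit of $\delta_0$ is precompact. By the RAGE theorem, $u=1_{\{E\}}(H)\delta_0\ne0$ for some $E$. The eigenvector $u$ is the time average of $e^{it(E-H)}\delta_0$, so $u(n)=O(e^{-\gamma|n|})$. Transfer matrices have determinant one, so their inverses also obey (a) of Section \ref{sec:amo}. Thus $|u(0)|+|u(1)|\le\lambda^ne^{o(n)}e^{-\gamma n}\to0$, which contradicts $u\neq0$.
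\end{proof}

\section{Appendix: the criterion of Ge, You and Zhou}

Let $(S_k)_{k\in\Z^d}$ be a measure-preserving action on a probability space $(\Omega,\mu)$. Let $H_\omega$ be a measurable family of bounded self-adjoint operators with $H_{S_k\omega}=T_kH_\omega T_{-k}$, where $(T_ku)(n)=u(n-k)$.

\begin{Theorem}[{\cite[Theorem 1.4]{GYZ}}]
Let $u_\omega$ be a unit eigenvector of $H_\omega$, measurable in $\omega$, such that the vectors $T_{-k}u_{S_k\omega}$, $k\in\Z^d$, are orthonormal. Let the measurable sets $\emptyset=\Omega_0\subset\Omega_1\subset\cdots$ cover $\Omega$ up to a null set. Suppose that for each $\omega\in\Omega_i$ there is $\ell\in\Z^d$ with
\[
|u_\omega(n)|\le C_i\big(e^{-\gamma|n|}+C_{i,|\ell|}e^{-\gamma|n+\ell|}\big)\qquad(n\in\Z^d),
\]
where $\gamma>0$, $0\le C_{i,m}\le1$ and $\sum_{i\ge1}C_i^2(1+\sup_mC_{i,m}e^{\gamma m})\mu(\Omega_{i-1}^c)<\infty$. Then the family has EDL, and $\gamma(H)\ge\gamma$.
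\end{Theorem}

\begin{proof}
Completeness follows by averaging, in the spirit of \cite{JKa}. The vectors $T_{-k}u_{S_k\omega}$ are eigenvectors of $H_\omega$, and Bessel's inequality gives $\sum_k|u_{S_k\omega}(k)|^2\le1$. By invariance of $\mu$, this sum has mean $\int\|u_\omega\|^2d\mu=1$. So equality holds almost surely, and $\delta_0$ lies in the closed span of these eigenvectors. Expanding $\delta_0$ and using invariance again,
\[
\int_\Omega\sup_t|\la\delta_n,e^{-itH_\omega}\delta_0\ra|\,d\mu\le\int_\Omega\sum_k|u_\omega(k)u_\omega(k+n)|\,d\mu.
\]
On $\Omega_i\setminus\Omega_{i-1}$ the last integrand is at most
\[
2C_i^2\big(1+\sup_mC_{i,m}e^{\gamma m}\big)\sum_ke^{-\gamma(|k|+|k+n|)}.
\]
The sum over $k$ factors over the coordinates and is $O\big((1+|n|)^de^{-\gamma|n|}\big)$. Summing over $i$ finishes the proof.
\end{proof}

\end{document}
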